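\documentclass{amsart}
\title[A short proof of the generalised Perron-Frobenius theorem]{A Short Proof of the Perron-Frobenius Theorem for Homogeneous, Monotone Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rp}{\R^{+}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dhil}{\mathsf{d}_{\mathsf{H}}}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}
\begin{abstract}
Gaubert and Gunawardena proved that a homogeneous, monotone self-map $f$ of the positive cone has an eigenvector whenever its associated graph is strongly connected. We give a short proof from first principles. Take a vector minimising $\max_i f_i(x)/x_i$, scale $f$ so that the minimum is $1$, and repeatedly replace $x$ by the midpoint of $x$ and $f(x)$. The vectors decrease, one coordinate never moves, and the graph keeps the others away from zero. The limit is an eigenvector. No fixed point theorem, projective metric or asymptotic growth rate is needed.
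\end{abstract}
\maketitle

\section{Introduction and statement of main results}

We begin with the statements and their background. The whole proof of the main theorem is in \S\ref{s-value} and \S\ref{s-mid}, and it quotes nothing from the literature.

\subsection{The Perron-Frobenius theorem}

An irreducible nonnegative matrix has an eigenvector with positive entries. Gaubert and Gunawardena, \cite{gg04}, discovered that linearity can be dropped from this statement, provided that irreducibility is read from the behaviour of the function at infinity.

Write $\Rp=(0,\infty)$ and order vectors coordinatewise. Throughout, $f:(\Rp)^n\to(\Rp)^n$ is {\em homogeneous} and {\em monotone}:
\[
f(tx)=tf(x)\quad (t\in\Rp), \qquad\qquad x\leq y\implies f(x)\leq f(y).
\]
An {\em eigenvector} is an $x\in(\Rp)^n$ with $f(x)=\lambda x$ for some {\em eigenvalue} $\lambda\in\Rp$. For $u\in\Rp$ and $J\subseteq\{1,\dots,n\}$, the vector $u_J$ has entry $u$ on $J$ and entry $1$ elsewhere. The directed graph $\G(f)$ on $\{1,\dots,n\}$ has an edge $i\to j$ precisely when
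\begin{equation}\label{e-edge}
\lim_{u\to\infty} f_i(u_{\{j\}})=\infty .
\end{equation}
It is {\em strongly connected} if every vertex can be reached from every other along a directed path. Finally, put
\[
\rho(x)=\max_{1\leq i\leq n}\frac{f_i(x)}{x_i},
\]
so that $\rho(x)\leq\lambda$ means $f(x)\leq\lambda x$.

\begin{theorem}[Generalised Perron-Frobenius theorem, \cite{gg04}]\label{t-main}
Let $f:(\Rp)^n\to(\Rp)^n$ be homogeneous and monotone, with $\G(f)$ strongly connected. Then $f$ has an eigenvector in $(\Rp)^n$. Every such eigenvector has the eigenvalue $\min_{x\in(\Rp)^n}\rho(x)$.
\end{theorem}

The first assertion is \cite[Theorem~2]{gg04}. The second is the Collatz-Wielandt description of the eigenvalue, which accompanies it there.

Our starting point is Wielandt's extremal proof of the linear theorem, \cite{wie50}. For an irreducible matrix $A$, every minimiser of $\rho$ is an eigenvector: otherwise the positive matrix $(I+A)^{n-1}$ would turn one strict inequality in $Ax\leq\lambda x$ into $n$ strict inequalities. This step is false in the setting of Theorem~\ref{t-main}. The function
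\begin{equation}\label{e-ex}
f(x_1,x_2)=\big(\max(x_1,x_2/2),\;x_1\big)
\end{equation}
has a strongly connected graph, and $(1,2)$ minimises $\rho$, yet $f(1,2)=(1,1)$.

The observation behind this paper is that strict inequalities do not need to spread. It is enough that they survive when $x$ is averaged with $f(x)$, and monotonicity alone guarantees this. Starting from a minimiser, some coordinate must then satisfy equality for ever, and that coordinate stops the averages from collapsing to zero. In example~\eqref{e-ex} the successive averages are $(1,1+2^{-k})$. None of them is an eigenvector, but their limit is.

\subsection{Earlier work}

The proof in \cite{gg04} has two parts. The first uses the graph to bound the ratios $x_j/x_i$ on each {\em super-eigenspace} $\{x\mid f(x)\leq\lambda x\}$. We keep this estimate, and prove it as Lemma~\ref{l-ratio}. The second shows that an orbit which is bounded in Hilbert's projective metric forces an eigenvector, a case of a theorem of Nussbaum, \cite[Theorem~4.1]{nuss88}. This is the part we replace. In \cite{gg04} it is done in logarithmic coordinates. One constructs growth rates by subadditivity, compares them with the Collatz-Wielandt ratios to show that a rescaled orbit is bounded in norm, takes the lower limit of that orbit, and iterates again from the lower limit.

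Later treatments and extensions include \cite[Chapter~6]{ln12} and \cite{cc10,agh20,lins21}. The existence result of \cite{agh20} still passes through bounded orbits, while that of \cite{lins21} rests on the fixed point criterion of \cite{lln18}. There are also standard perturbation arguments which can follow Lemma~\ref{l-ratio}. One may apply Brouwer's theorem to a strictly positive perturbation of $f$, or Banach's theorem in Thompson's metric to $x\mapsto f(x)^\alpha$ with $0<\alpha<1$ (the vanishing discount method). One then bounds the approximate eigenvalues and removes the perturbation by compactness.

The ingredients of our proof have their own history. Wielandt's method was applied to nonlinear order-preserving maps by Schneider and Turner, \cite{st72}. Averaging a map with the identity goes back to Krasnoselskii, \cite{kra55}, and the preservation of strict inequalities is the ``type~K'' property studied by Jiang, \cite{jia96}. The closest results we know are those of Gaubert and Stott, \cite{gs18}, and Lins, \cite{lins22,lins23}. They prove that averaged iterations converge, but assume that an eigenvector exists. Our stationary coordinate is a relative of the coordinate realising the growth rate in \cite[Theorem~8]{gg04}; averaging makes its existence immediate. What we believe to be new is the use of the averaged iteration, started at a minimiser of $\rho$, as the existence proof itself.

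\subsection{Invariant cones}

The same proof yields more general existence results. Call $\Omega\subseteq(\Rp)^n$ {\em projectively bounded} if there is a constant $C$ with $x_j\leq Cx_i$ for all $x\in\Omega$ and all $i,j$. This is the same as boundedness in Hilbert's projective metric.

\begin{theorem}\label{t-cone}
Let $\Omega$ be a nonempty, relatively closed, projectively bounded subset of $(\Rp)^n$. Suppose that $sx+tf(x)\in\Omega$ whenever $x\in\Omega$, $s>0$ and $t\geq0$. Then $\Omega$ contains an eigenvector of $f$.
\end{theorem}

As in \cite{gg04}, $f$ is {\em indecomposable} if, for every partition of $\{1,\dots,n\}$ into nonempty sets $I$ and $J$, some $i\in I$ has $f_i(u_J)\to\infty$ as $u\to\infty$. We recover the following criteria from \cite{gg04,nuss88}.

\begin{cor}\label{c-all}
Each of these conditions implies that $f$ has an eigenvector.
\begin{enumerate}
\item[(a)] For some $0\leq\mu\leq\lambda<\infty$, the slice space $\{x\mid \mu x\leq f(x)\leq\lambda x\}$ is nonempty and projectively bounded.
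\item[(b)] $f$ is indecomposable.
\item[(c)] Some orbit $\{f^k(x)\mid k\geq0\}$ is projectively bounded.
\end{enumerate}
\end{cor}

\subsection{Summary}

The proof of Theorem~\ref{t-main} consists of one estimate along paths, one minimisation and one decreasing sequence. Its analytic input is that a continuous function attains its minimum on a compact set and that a bounded monotone sequence converges. Unlike the orbit argument, it needs no metric, growth rate or lower limit. Unlike the perturbation arguments, it needs no fixed point theorem and no family of approximate problems. The eigenvalue is known before the iteration begins, so its Collatz-Wielandt description comes with the construction.

\section{The eigenvalue as a Collatz-Wielandt minimum}\label{s-value}

Note first that $f$ is continuous, since $t^{-1}x\leq y\leq tx$ implies $t^{-1}f(x)\leq f(y)\leq tf(x)$ for every $t>1$. Hence $\rho$ is continuous too. It is also constant on rays.

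\begin{lemma}\label{l-ratio}
If $\G(f)$ is strongly connected and $\lambda\in\Rp$, there is a constant $C$ such that $f(x)\leq\lambda x$ implies $x_j\leq Cx_i$ for all $i,j$.
\end{lemma}

\begin{proof}
By homogeneity it suffices to bound each of the $n$ sets
\[
K_i=\{x\mid f(x)\leq\lambda x,\ \min\nolimits_m x_m=x_i=1\}.
\]
Coordinate $i$ is bounded on $K_i$. Suppose that coordinate $j$ is bounded on $K_i$ and that $j\to l$ is an edge. For $x\in K_i$ and $u=x_l$ we have $u_{\{l\}}\leq x$, so
\[
f_j(u_{\{l\}})\leq f_j(x)\leq\lambda x_j .
\]
By \eqref{e-edge}, coordinate $l$ is then bounded on $K_i$. Every vertex is reachable from $i$, so $K_i$ is bounded.
\end{proof}

\begin{lemma}\label{l-min}
If $\G(f)$ is strongly connected, $\rho$ attains its minimum on $(\Rp)^n$.
\end{lemma}

\begin{proof}
Let $\one=(1,\dots,1)$. As $\rho$ is constant on rays, we need only minimise it over $\{x\mid \min_m x_m=1,\ \rho(x)\leq\rho(\one)\}$. This set contains $\one$, is closed in $\R^n$, and is bounded by Lemma~\ref{l-ratio}.
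\end{proof}

\section{Existence of eigenvectors}

\subsection{The midpoint iteration}\label{s-mid}

\begin{proof}[Proof of Theorem~\ref{t-main}]
Let $x^0$ minimise $\rho$. Dividing $f$ by $\rho(x^0)$, which does not change its graph, we may assume that $\min\rho=1$. Thus $f(x^0)\leq x^0$. Define
\[
x^{k+1}=\tfrac12\big(x^k+f(x^k)\big).
\]
If $f(x^k)\leq x^k$, the midpoint $x^{k+1}$ lies between these two vectors, and monotonicity gives
\begin{equation}\label{e-chain}
f(x^{k+1})\leq f(x^k)\leq x^{k+1}\leq x^k .
\end{equation}
By induction, \eqref{e-chain} holds for all $k$.

The middle inequality of \eqref{e-chain} is strict in every coordinate $i$ with $f_i(x^k)<x^k_i$. The finite sets
\[
I_k=\{i\mid f_i(x^k)=x^k_i\}
\]
therefore satisfy $I_{k+1}\subseteq I_k$. None is empty, because $\rho(x^k)\geq1$. So some $i$ belongs to all of them, and $x^k_i=x^0_i$ for all $k$.

Lemma~\ref{l-ratio}, with $\lambda=1$, now gives $x^k_j\geq x^0_i/C$ for all $j$ and $k$. Hence the nonincreasing sequence $x^k$ converges to some $v\in(\Rp)^n$. By continuity $v=\frac12(v+f(v))$, that is, $f(v)=v$.

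For the last assertion, suppose that $f(w)=\mu w$. Scale $w$ so that $w\leq v$, with equality in some coordinate $j$. Then $\mu w_j=f_j(w)\leq f_j(v)=w_j$, so $\mu\leq1$. On the other hand, $\mu=\rho(w)\geq1$.
\end{proof}

\subsection{Invariant cones, slice spaces and orbits}

The proof of Theorem~\ref{t-main} is complete. It remains to derive the supplementary results.

\begin{proof}[Proof of Theorem~\ref{t-cone}]
The set $\{x\in\Omega\mid\min_m x_m=1\}$ is nonempty and compact, so $\rho$ attains its minimum over $\Omega$ at some $x^0$. Dividing $f$ by $\rho(x^0)$ preserves the hypotheses, and the midpoint iterates $x^k$ stay in $\Omega$. The argument of \S\ref{s-mid} used minimality only to get $\rho(x^k)\geq1$, and the graph only to bound the ratios $x^k_i/x^k_j$. Both facts hold here, so $x^k$ converges to an eigenvector. It lies in $\Omega$ because $\Omega$ is relatively closed.
\end{proof}

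\begin{proof}[Proof of Corollary~\ref{c-all}]
(a) The slice space is relatively closed. If $x$ lies in it and $y=sx+tf(x)$ with $s>0$, $t\geq0$, then $(s+t\mu)x\leq y\leq(s+t\lambda)x$. Hence
\[
\mu y\leq(s+t\mu)f(x)\leq f(y)\leq(s+t\lambda)f(x)\leq\lambda y ,
\]
and Theorem~\ref{t-cone} applies.

(b) We verify (a) with $\mu=0$ and $\lambda=\rho(\one)$, following \cite{gg04}. If that slice space were not projectively bounded, it would contain an unbounded sequence $y^k$ with $\min_m y^k_m=1$. We may assume that $y^k$ converges in $[1,\infty]^n$. Let $I$ index the finite limits and $J$ the infinite ones; both sets are nonempty. For each $u$ we have $u_J\leq y^k$ when $k$ is large. Thus $f_i(u_J)\leq\lambda\lim_k y^k_i<\infty$ for all $i\in I$ and all $u$, contrary to indecomposability.

(c) Here we use Hilbert's projective metric, $\dhil(y,z)=\log\max_{i,j}(y_iz_j/y_jz_i)$. Since $az\leq y\leq bz$ implies $af(z)\leq f(y)\leq bf(z)$, the map $f$ does not increase $\dhil$. Each closed ball is a convex cone, being defined by homogeneous linear inequalities. Let $R$ be the diameter of the orbit of $x$ and, as in Edelstein's construction of asymptotic centres, \cite{ede72}, put
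\[
\varphi(y)=\limsup_{k\to\infty}\dhil(y,f^k(x)),\qquad \Omega=\{y\mid\varphi(y)\leq R\}.
\]
Then $x\in\Omega$. The triangle inequality shows that $\varphi$ is continuous and that $\dhil(y,x)\leq2R$ on $\Omega$, so $\Omega$ is relatively closed and projectively bounded. The two properties of $\dhil$ just noted give $\varphi(f(y))\leq\varphi(y)$ and
\[
\varphi(sy+tf(y))\leq\max\big(\varphi(y),\varphi(f(y))\big)=\varphi(y)\qquad(s>0,\ t\geq0).
\]
Theorem~\ref{t-cone} applies once more.
\end{proof}

\end{document}
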